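\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\co}{\mathrm{c}_{\mathrm{o}}^*}

\begin{document}

\title[Second order cancellation]{Second Order Cancellation in Operator Ideals: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal and Weiss answered a question of Wodzicki by constructing two principal ideals with the same second order arithmetic mean and different first order arithmetic means, and they found conditions on one of the ideals that rule this out. We give short, self-contained proofs of both results. The counterexample is obtained by summing one inequality for finitely supported sequences. The conditions for equality cancellation in principal ideals follow from a one-line comparison of partial sums. The results on inclusion cancellations, general ideals and higher order means are recovered as well, and the method yields a condition for equality cancellation in principal ideals that is both necessary and sufficient.
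\end{abstract}

\maketitle

\section{\leftline{\bf Introduction}}\label{S:1}

Calkin's work \cite{C} reduces many questions about the two-sided ideals of $B(\mathcal H)$ to questions about sequences decreasing to zero. Taking arithmetic means of these sequences assigns to each ideal $I$ an ideal $I_a\supset I$. This operation owes its importance to Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}, who used arithmetic means to describe the commutator space of every ideal.

An ideal cannot in general be recovered from its arithmetic mean. One may still hope to recover the first order mean from the second, and Kaftal and Weiss \cite{KW} studied the ideals $I$ for which the following hold for every ideal $J$:
\begin{itemize}
\item[(C1)] $J_{a^2}\subset I_{a^2}\Rightarrow J_a\subset I_a$,
\item[(C2)] $J_{a^2}\supset I_{a^2}\Rightarrow J_a\supset I_a$,
\item[(C3)] $J_{a^2}= I_{a^2}\Rightarrow J_a= I_a$.
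\end{itemize}
Wodzicki had asked whether (C3) is true for all pairs of principal ideals. The main result of \cite{KW} is that it is not, even when $J\subset I$ \cite[Example 4.3]{KW}. On the positive side, let $I=(\eta)$ and let $r(\eta_a)=\eta_{a^2}/\eta_a$ be the ratio of regularity (the notation is recalled in Section \ref{S:2}). Then by \cite[Theorems 4.5, 4.6 and 4.8]{KW}, announced in part in \cite{KWp},
\begin{itemize}
\item (C1) holds if $r(\eta_a)$ is equivalent to a monotone sequence;
\item (C2) holds if $r(\eta_a)\asymp\log$ or $\eta\asymp\widehat\eta$;
\item (C3) holds if $r(\eta_a)\asymp\log$ or $\eta$ is regular.
\end{itemize}
We prove all of these statements, together with their versions for general ideals and for higher order means (Example \ref{E:main}, Theorem \ref{T:main} and Corollary \ref{C:higher}). The only earlier proofs known to us are those of \cite{KW}; the survey \cite{KWs} reports on the results without proofs.

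The counterexample in \cite{KW} is a pair of step sequences with widely separated steps. Its verification uses closed formulas for their first and second means, asymptotics along two sequences of indices, and a calculus minimization on each of two kinds of intervals. We keep the widely separated steps, but write the sequences as sums of flat blocks and use linearity. Spreading a block over $k$ times its length divides the initial values of its first mean by $k$. If the block is long, however, its second mean changes by at most a small multiple of $\omega_a$, where $\omega$ is the harmonic sequence. This estimate holds at all indices at once, so it can be summed over the blocks, and every nonzero second mean absorbs $\omega_a$. No second mean has to be computed. The construction is independent of Section \ref{S:3}.

For (C1), the argument of \cite{KW} reconstructs a sequence from its ratio of regularity by a product formula and derives a Potter-type estimate from it [ibid., Proposition 3.2, Lemmas 3.4 and 3.14]. For (C3) it also needs the theorem of Varga \cite{V} and of \cite{DFWW} that $\xi$ is regular whenever $\xi_a$ is. Lemma \ref{L:compare} replaces all of this. Applied once it gives (C1), and applied again with the two sequences interchanged it gives (C3), with no separation into the regular and logarithmic cases. The only hypothesis used is a doubling condition. In a supplement, which the preceding proofs do not need, we show that for principal ideals this condition is also necessary (Theorem \ref{T:converse}).

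Several ingredients are borrowed. Lemma \ref{L:compare} is a discrete form of the classical argument for the monotone density theorem (see \cite[Theorem 1.7.2 and Section 2.10]{BGT}), and the elementary bounds in its proof also underlie \cite[Lemma 3.9(ii)]{KW}. For (C2), and for the passage from sequences to ideals, we follow the already short arguments of \cite{KW}. The treatment of (C2) there quotes two facts about $\widehat\eta$ from \cite{KWd}; we prove what is needed of them in Lemma \ref{L:hat}. We do not revisit the side results of \cite{KW}, such as the failure of (C2) for $(\omega^{1/2})$.

\section{\leftline{\bf Preliminaries and notation}}\label{S:2}

Let $\co$ be the cone of nonincreasing sequences with limit $0$. We write $\xi\asymp\eta$, and call the two sequences equivalent, if $\xi=O(\eta)$ and $\eta=O(\xi)$. Put $\omega_n=\frac1n$ and $H_n=\sum_{j=1}^n\frac1j$. The arithmetic mean of a nonnegative sequence $\xi$ is given by $(\xi_a)_n=\frac1n\sum_{j=1}^n\xi_j$, and $\xi_{a^p}$ denotes the $p$-th iterate. The mean preserves order and commutes with sums of series of nonnegative sequences. If $\xi\in\co$, then $\xi\le\xi_a\in\co$. We use the unnormalized means
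\[
S_n(\xi):=n(\xi_a)_n=\sum_{j=1}^n\xi_j,\qquad
T_n(\xi):=n(\xi_{a^2})_n=\sum_{j=1}^n\frac{S_j(\xi)}{j},
\]
with $T_0(\xi):=0$. For $\xi\in\co$ both are nondecreasing, and for $n\ge1$
\begin{equation}\label{e:basic}
S_{n+1}(\xi)\le 2S_n(\xi),\qquad \xi_1H_n\le T_n(\xi)\le H_nS_n(\xi).
\end{equation}

Let $0\ne\eta\in\co$. The \textit{ratio of regularity} of $\eta_a$ is
\[
r(\eta_a):=\frac{\eta_{a^2}}{\eta_a}=\frac{T(\eta)}{S(\eta)}\ge1,
\]
and $r(\eta_a)\asymp\log$ means $r(\eta_a)\asymp H$. The sequence $\eta$ is \textit{regular} if $\eta_a=O(\eta)$. Taking means shows that $r(\eta_a)$ is then bounded. For nonsummable $\eta$, the sequence $\widehat\eta$ of \cite{KWd} is defined by
\[
\widehat\eta_n:=(\eta_a)_{\nu_n},\qquad \nu_n:=\min\{k\mid S_k(\eta)\ge n\eta_1\}.
\]

By an ideal we mean a nonzero proper two-sided ideal of $B(\mathcal H)$, where $\mathcal H$ is a separable infinite-dimensional Hilbert space. By \cite{C}, inclusion of ideals is equivalent to inclusion of their characteristic sets; here $\Sigma(I)\subset\co$ is the cone of s-number sequences of the operators in $I$. By definition, $\Sigma(I_a)$ consists of the $\rho\in\co$ with $\rho=O(\mu_a)$ for some $\mu\in\Sigma(I)$.

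To treat principal and general ideals together, call a set $G\subset\Sigma(I)\setminus\{0\}$ \textit{am-generating} for $I$ if for every $\mu\in\Sigma(I)$ there is an $\eta\in G$ with $\mu_a=O(\eta_a)$. For such a set and every $p\ge1$,
\begin{equation}\label{e:ideal}
\Sigma(I_{a^p})=\{\rho\in\co\mid \rho=O(\eta_{a^p})\text{ for some }\eta\in G\}.
\end{equation}
Clearly $G$ is am-generating if every member of $\Sigma(I)$ is pointwise dominated by a member of $G$. Also $\{\eta\}$ is am-generating for the principal ideal $(\eta)$ generated by $\operatorname{diag}\eta$. Indeed, each member of $\Sigma((\eta))$ is $O(D_m\eta)$ for some $m$, where $D_m$ repeats each entry $m$ times, and $(D_m\eta)_a\le m\eta_a$. In particular, $(\xi)_{a^p}=(\eta)_{a^p}$ if and only if $\xi_{a^p}\asymp\eta_{a^p}$.

\section{\leftline{\bf Comparison of partial sums}}\label{S:3}

A bound on second means gives a bound on first means, at the cost of moving across an interval on which $T$ doubles.

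\begin{lemma}\label{L:compare}
Let $\xi,\eta\in\co$, $K>0$ and $1\le m\le n$. If $T_n(\xi)\le KT_n(\eta)$ and $2T_{m-1}(\eta)\le T_n(\eta)$, then $S_m(\xi)\le 2KS_n(\eta)$.
\end{lemma}

\begin{proof}
With $h:=\sum_{j=m}^n\frac1j$, the monotonicity of the partial sums gives
\[
hS_m(\xi)\le T_n(\xi)\le KT_n(\eta)\le 2K\big(T_n(\eta)-T_{m-1}(\eta)\big)\le 2KhS_n(\eta).\qedhere
\]
\end{proof}

The following condition says that such a move costs only a constant factor.

\begin{definition}\label{D:doubling}
A nonzero $\eta\in\co$ satisfies the doubling condition if for every $A\ge1$ there is a constant $B_A$ such that, for all $1\le m\le n$,
\[
T_n(\eta)\le A\,T_m(\eta)\quad\Rightarrow\quad S_n(\eta)\le B_A\,S_m(\eta).
\]
\end{definition}

\begin{remark}\label{R:monotone}
The doubling condition holds if $r:=r(\eta_a)$ is equivalent to a monotone sequence, and so in particular if $\eta$ is regular or $r\asymp\log$. Indeed, there is then a $c$ with $r_m\le c\,r_n$ for all $m\le n$ (if the monotone sequence is nonincreasing, then $r$ is bounded, while $r\ge1$). Since $S(\eta)=T(\eta)/r$, we can take $B_A=cA$.
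\end{remark}

\begin{proposition}\label{P:doubling}
Let $\eta$ satisfy the doubling condition and let $\xi\in\co$.
\begin{itemize}
\item[(i)] If $\xi_{a^2}=O(\eta_{a^2})$, then $\xi_a=O(\eta_a)$.
\item[(ii)] If $\xi_{a^2}\asymp\eta_{a^2}$, then $\xi_a\asymp\eta_a$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $T(\xi)\le KT(\eta)$. Given $m\ge1$, let $n$ be the first index with $T_n(\eta)\ge2T_m(\eta)$. It exists by \eqref{e:basic}, and $n>m$. Lemma \ref{L:compare}, \eqref{e:basic} and the minimality of $n$ give
\[
S_m(\xi)\le 2KS_n(\eta)\le 4KS_{n-1}(\eta)\le 4KB_2\,S_m(\eta).
\]

(ii) Rescale $\xi$ so that $T(\xi)\le T(\eta)\le KT(\xi)$, where $K\ge1$. Given $n\ge1$, let $m$ be the first index with $T_n(\eta)\le2KT_m(\eta)$. Then $1\le m\le n$ and
\[
2T_{m-1}(\xi)\le 2T_{m-1}(\eta)\le T_n(\eta)/K\le T_n(\xi).
\]
So Lemma \ref{L:compare} applies with $\xi$ and $\eta$ interchanged, and
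\[
S_n(\eta)\le B_{2K}\,S_m(\eta)\le 2KB_{2K}\,S_n(\xi).
\]
The opposite estimate is (i).
\end{proof}

The rest of this section serves the reverse inclusion (C2). The next lemma contains the results of \cite{KWd} that we need.

\begin{lemma}\label{L:hat}
Let $\eta\in\co$ be nonsummable.
\begin{itemize}
\item[(i)] If $\rho\in\co$ and $\eta_a\le\rho_a$, then $\widehat\eta_n\le2\rho_n$ for all large $n$.
\item[(ii)] If $\eta\le C\widehat\eta$ for some constant $C$, then $\eta$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Every $\rho\in\co$ satisfies $S_k(\rho)\le S_n(\rho)+k\rho_n$ for all $k,n\ge1$. Hence
\begin{equation}\label{e:half}
S_k(\rho)\ge2S_n(\rho)\quad\Rightarrow\quad(\rho_a)_k\le2\rho_n.
\end{equation}

(i) Since $S_n(\rho)=o(n)$, for large $n$ we have $S_{\nu_n}(\rho)\ge S_{\nu_n}(\eta)\ge n\eta_1\ge2S_n(\rho)$. Thus $\widehat\eta_n\le(\rho_a)_{\nu_n}\le2\rho_n$.

(ii) Let $N:=\lceil 2S_n(\eta)/\eta_1\rceil$, so that $S_{\nu_N}(\eta)\ge2S_n(\eta)$. As $n\to\infty$, also $N\to\infty$ and $S_N(\eta)=o(N)=o(S_n(\eta))$. So $S_n(\eta)\ge 2S_N(\eta)$ for large $n$, and two applications of \eqref{e:half} give
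\[
(\eta_a)_n\le2\eta_N\le2C(\eta_a)_{\nu_N}\le4C\eta_n.
\]
As $\eta$ is strictly positive, $\eta_a=O(\eta)$.
\end{proof}

\begin{proposition}\label{P:reverse}
Let $0\ne\eta\in\co$, with $r(\eta_a)\asymp\log$ or $\eta\asymp\widehat\eta$. Then $\eta$ satisfies the doubling condition, and $\eta_{a^2}=O(\xi_{a^2})$ implies $\eta_a=O(\xi_a)$ for every $\xi\in\co$.
\end{proposition}

\begin{proof}
The doubling condition follows from Remark \ref{R:monotone} and Lemma \ref{L:hat}(ii). Let $\eta_{a^2}\le K\xi_{a^2}$. In the first case, \eqref{e:basic} gives
\[
S(\eta)\asymp T(\eta)/H\le KT(\xi)/H\le KS(\xi).
\]
In the second case, $\eta_a\le\eta_{a^2}\le(K\xi_a)_a$. Lemma \ref{L:hat}, with the strictly positive sequence $\rho=K\xi_a$, then gives $\eta_a\asymp\eta\asymp\widehat\eta=O(\xi_a)$.
\end{proof}

\section{\leftline{\bf Second order cancellations}}\label{S:4}

We begin with the answer to Wodzicki's question. Let $u^{(m)}\in\co$ have its first $m$ entries equal to $\frac1m$ and all other entries equal to $0$. Then
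\[
S_n(u^{(m)})=\min\Big(1,\frac nm\Big),\qquad (u^{(m)}_a)_n=\frac1{\max(m,n)}.
\]
For all positive integers $k$ and $m$,
\begin{equation}\label{e:two}
u^{(m)}_a\le u^{(km)}_a+k\,u^{(km)}
\qquad\text{and}\qquad
u^{(m)}_a\le\frac{\omega_a}{H_m}.
\end{equation}
For the first inequality, note that the two means agree beyond the index $km$, while $k\,u^{(km)}$ equals $\frac1m$ up to that index. The second holds because $H_n$ increases and $(\omega_a)_n=H_n/n$ decreases. Taking means in the first inequality, and then using the second with $km$ in place of $m$, we obtain
\begin{equation}\label{e:block}
u^{(m)}_{a^2}\le u^{(km)}_{a^2}+\frac{k}{H_{km}}\,\omega_a .
\end{equation}

\begin{example}\label{E:main}
There are principal ideals $J\subset I$ with $J_{a^2}=I_{a^2}$ and $J_a\ne I_a$.
\end{example}

\begin{proof}[Construction]
Since the harmonic series diverges, we can choose integers $1=m_0<m_1<\cdots$ with $H_{m_k}\ge 2^k\,k\cdot k!\,m_{k-1}$ for $k\ge1$. As $m_k\ge H_{m_k}$, we also have $k!/m_k\le2^{-k}/m_{k-1}$. Hence the series
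\[
\zeta:=\sum_{k=1}^\infty k!\,u^{(m_k)},\qquad \xi:=\sum_{k=1}^\infty k!\,u^{(km_k)}
\]
converge uniformly, and their sums lie in $\co$. Summing \eqref{e:block} and using $\xi_1\omega\le\xi_a$, we get
\[
\zeta_{a^2}\le\xi_{a^2}+\sum_{k=1}^\infty\frac{k\cdot k!}{H_{km_k}}\,\omega_a\le\xi_{a^2}+\omega_a\le\Big(1+\frac1{\xi_1}\Big)\xi_{a^2}.
\]
On the other hand, $S_{m_k}(\zeta)\ge k!$, whereas
\[
S_{m_k}(\xi)\le\sum_{1\le i<k}i!+\frac{k!}{k}+m_k\sum_{i>k}\frac{i!}{m_i}\le2(k-1)!+(k-1)!+1.
\]
Thus $(\zeta_a/\xi_a)_{m_k}\ge k/4$. So $\eta:=\xi+\zeta$ satisfies $\xi\le\eta$, $\eta_{a^2}\asymp\xi_{a^2}$ and $\eta_a\ne O(\xi_a)$. Take $J=(\xi)$ and $I=(\eta)$.
\end{proof}

We turn to the sufficient conditions. In view of Remark \ref{R:monotone} and of the two kinds of am-generating sets described after \eqref{e:ideal}, the next theorem contains both parts of each of Theorems 4.5, 4.6 and 4.8 of \cite{KW}.

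\begin{theorem}\label{T:main}
Let $G$ be an am-generating set for an ideal $I$.
\begin{itemize}
\item[(i)] If every $\eta\in G$ satisfies the doubling condition, then \textup{(C1)} holds for all ideals $J$.
\item[(ii)] If every $\eta\in G$ satisfies $r(\eta_a)\asymp\log$ or $\eta\asymp\widehat\eta$, then \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold for all ideals $J$.
\item[(iii)] If $I=(\eta)$ and $\eta$ satisfies the doubling condition, then \textup{(C3)} holds for all ideals $J$.
\end{itemize}
\end{theorem}

\begin{proof}
We use \eqref{e:ideal} throughout.

(i) If $J_{a^2}\subset I_{a^2}$ and $\xi\in\Sigma(J)$, then $\xi_{a^2}=O(\eta_{a^2})$ for some $\eta\in G$. Proposition \ref{P:doubling}(i) gives $\xi_a=O(\eta_a)$. Hence $J_a\subset I_a$.

(ii) If $I_{a^2}\subset J_{a^2}$ and $\eta\in G$, then $\eta_{a^2}=O(\xi_{a^2})$ for some $\xi\in\Sigma(J)$. Proposition \ref{P:reverse} gives $\eta_a=O(\xi_a)$, which proves (C2). By the same proposition part (i) applies, so (C1) holds, and hence also (C3).

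(iii) If $J_{a^2}=I_{a^2}$, then $J_a\subset I_a$ by (i). Choose $\xi\in\Sigma(J)$ with $\eta_{a^2}=O(\xi_{a^2})$. Since $\xi_{a^2}\in\Sigma(I_{a^2})$, we have $\xi_{a^2}\asymp\eta_{a^2}$. Proposition \ref{P:doubling}(ii) gives $\xi_a\asymp\eta_a$, so $I_a\subset J_a$.
\end{proof}

The higher order statement \cite[Theorem 4.9]{KW} is a consequence.

\begin{corollary}\label{C:higher}
Let $p\ge1$, and suppose that every member of $\Sigma(I)$ is dominated by a nonzero $\eta\in\Sigma(I)$ with
\[
\gamma:=\sup_m\frac{m^2(\eta_{a^p})_{m^2}}{m(\eta_{a^p})_m}<\infty.
\]
Then, for every ideal $J$, each of the relations $\subset$, $\supset$, $=$ between $J_{a^{p+1}}$ and $I_{a^{p+1}}$ implies the same relation between $J_{a^p}$ and $I_{a^p}$.
\end{corollary}

\begin{proof}
The sequences $\rho:=\eta_{a^{p-1}}$, with $\eta$ as in the statement, form an am-generating set for $I_{a^{p-1}}$. For $m=\lceil\sqrt n\,\rceil$ we have $S_n(\rho)\le S_{m^2}(\rho)\le\gamma S_m(\rho)$. So, as in \cite[Proposition 3.11]{KW},
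\[
H_n\ge\frac{T_n(\rho)}{S_n(\rho)}\ge\frac{(H_n-H_m)S_m(\rho)}{S_n(\rho)}\ge\frac{H_n-H_m}{\gamma}\sim\frac{H_n}{2\gamma}.
\]
Thus $r(\rho_a)\asymp\log$, and Theorem \ref{T:main}(ii) applies to $I_{a^{p-1}}$ and $J_{a^{p-1}}$.
\end{proof}

This completes the proofs of the results of \cite{KW} listed in the Introduction. As a supplement, we use the blocks $u^{(m)}$ to show that for principal ideals the doubling condition cannot be weakened.

\begin{theorem}\label{T:converse}
For a principal ideal $I=(\eta)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\eta$ satisfies the doubling condition.
\item[(ii)] \textup{(C1)} holds for all ideals $J$.
\item[(iii)] \textup{(C3)} holds for all ideals $J$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{T:main}, (i) implies (ii) and (iii). Suppose that the doubling condition fails for some $A$. Write $S=S(\eta)$ and $T=T(\eta)$, and fix an integer $k\ge2$. We first find $m<n$ with
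\begin{equation}\label{e:pair}
S_n\ge kS_m\qquad\text{and}\qquad T_n\le\big(1+\tfrac1k\big)T_m.
\end{equation}
Choose an integer $L$ with $(1+\frac1k)^L>A$, and then $n_0<N$ with $T_N\le AT_{n_0}$ and $S_N\ge(2k)^LS_{n_0}$. For $i=1,\dots,L$, let $n_i$ be the first index with $S_{n_i}\ge kS_{n_{i-1}}$. By \eqref{e:basic}, $S_{n_i}\le2kS_{n_{i-1}}$, so by induction these indices exist and do not exceed $N$. The product of the $L$ ratios $T_{n_i}/T_{n_{i-1}}$ is at most $A$. Hence one of the pairs $(n_{i-1},n_i)$ satisfies \eqref{e:pair}.

Put $\zeta^{(k)}:=kS_m\,u^{(m)}$, so that $(\zeta^{(k)}_a/\eta_a)_m=k$. We claim that $\zeta^{(k)}_{a^2}\le3\eta_{a^2}$. Since $\eta_a$ is nonincreasing, \eqref{e:pair} forces $n\ge2m$, so $H_n-H_m\ge\frac12$. For $m\le j\le n$ it follows that
\begin{align*}
T_j(\zeta^{(k)})=kS_m(1+H_j-H_m)&\le3kS_m(H_n-H_m)\\
&\le3k(T_n-T_m)\le3T_m\le3T_j.
\end{align*}
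The bound $T_j(\zeta^{(k)})\le3T_j$ persists for $j>n$, because there $S_j(\zeta^{(k)})=kS_m\le S_j$. It extends to $j<m$, because $\zeta^{(k)}_{a^2}$ is constant up to the index $m$ and $\eta_{a^2}$ is nonincreasing. This proves the claim.

In particular $\zeta^{(k)}_1\le3\eta_1$, so $\zeta:=\sum_{i\ge1}2^{-i}\zeta^{(4^i)}$ converges uniformly and lies in $\co$. It satisfies $\zeta_{a^2}\le3\eta_{a^2}$, while $\sup(\zeta_a/\eta_a)\ge2^i$ for every $i$. Thus $J=(\eta+\zeta)$ violates both (C1) and (C3).
\end{proof}

\begin{remark}
It was left open in \cite{KW} whether \textup{(C3)} for $(\eta)$ forces $\eta$ to be regular or to satisfy $r(\eta_a)\asymp\log$. It does not. Let $\eta_n=e^{\sqrt{\log n}}/(n\sqrt{\log n})$ for $n\ge2$, and let $\eta_1=\eta_2$. Then $\eta\in\co$, and comparison with integrals gives
\[
S_n(\eta)\sim2e^{\sqrt{\log n}},\qquad T_n(\eta)\sim4\sqrt{\log n}\;e^{\sqrt{\log n}}.
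\]
So $r(\eta_a)_n\sim2\sqrt{\log n}$, and \textup{(C3)} holds by Remark \ref{R:monotone} and Theorem \ref{T:main}\textup{(iii)}.
\end{remark}

\end{document}
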